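\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,tikz}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sheet}[2]{\overset{#1}{#2}}
\newcommand{\M}{\mathcal M}
\newcommand{\Rc}{\check R}
\newcommand{\T}{\mathrm T}
\newcommand{\mm}{\mathbf m}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\weyl}[1]{{:}#1{:}}

\begin{document}

\title[Path switching and the reflection equation]
{Path switching for the symplectic groupoid and the quantum reflection equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By switching the ends of two paths in a planar network, we obtain a short,
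self-contained proof of the Chekhov--Shapiro theorem that the product
$M_1^{\T}M_2$ of Fock--Goncharov quantum transport matrices solves the
reflection equation with the trigonometric $R$-matrix. Switching gives one
exchange rule for the rows of the matrix of path sums. With this rule, the two
sides of the reflection equation differ only in the names of two summation
indices. We also recover the unipotent and the nontriangular solutions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Symplectic groupoid and its quantization}
Write $\mathcal A_n$ for the set of unipotent upper-triangular $n\times n$
matrices, viewed as matrices of bilinear forms. The changes of basis that carry
one such matrix to another form a groupoid. Bondal \cite{Bondal} showed that
this groupoid is symplectic and computed the induced Poisson bracket on
$\mathcal A_n$. The bracket is quantized by the \emph{reflection equation}
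\begin{equation}\label{RE}
R\,\sheet1{\mathbb A}\,R^{t_1}\sheet2{\mathbb A}
=\sheet2{\mathbb A}\,R^{t_1}\sheet1{\mathbb A}\,R .
\end{equation}
Here $\sheet1{\mathbb A}=\mathbb A\otimes I$,
$\sheet2{\mathbb A}=I\otimes\mathbb A$, the symbol $t_1$ means transposition in
the first tensor factor, and
\begin{equation}\label{R}
R=\sum_{i,j}q^{\delta_{ij}}e_{ii}\otimes e_{jj}
+(q-q^{-1})\sum_{i>j}e_{ij}\otimes e_{ji}.
\end{equation}
For $SL_n$ it is customary to multiply $R$ by $q^{-1/n}$; this factor cancels
from \eqref{RE}.

Triangular solutions of \eqref{RE} were built from the $L$-operators of
$U_q(\mathfrak{gl}_n)$ by Noumi \cite{Noumi}; see also \cite{MRS}. Chekhov and
Shapiro \cite{CS} found a solution in Darboux coordinates. Their main theorem
\cite[Theorem~4.1]{CS} states that \eqref{RE} holds for
$\mathbb A=M_1^{\T}M_2$, where $M_1$ and $M_2$ are the quantum transport
matrices of a triangle, written in the cluster variables of Fock and Goncharov
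\cite{FG}.

\subsection{Transport matrices and planar networks}
The proof in \cite{CS} has four stages. A planar network is cut into elementary
forks, its face variables are distributed among mutually commuting slices, and
an $RTT$ relation is checked for forks and multiplied out. The $R$-matrix of
$\mathfrak{gl}_{2n}$ is then split into blocks, which gives three matrix
relations. These relations are carried through the normalization of the
transport matrices. Finally, they are combined with their full and partial
transposes. The later account \cite{CSH} drops the normalizing factors and
quotes the network relation from \cite{CS}; for a recent review of the
construction, see \cite{BCT}. In related work, Douglas \cite{Douglas} used
quantum snakes to show that each transport matrix is a point of quantum $SL_n$,
and Song \cite{Song} gave a cluster realization of the $\imath$quantum group of
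type AI.

The \textbf{problem} considered here is to derive \eqref{RE} directly from the
definition of the transport matrices as sums over paths. We observe that the
commutation exponent of two paths can be read off at the vertices they share;
see \eqref{two}. Hence switching their ends changes the product of their
weights by exactly one factor of $q$. This gives an exchange rule for rows, and
\eqref{RE} follows by renaming two indices. The argument needs no slicing of
the network, no auxiliary variables, no induction and no block decomposition.
No commutation relations between $M_1$, $M_2$ and their transposes are derived:
the normalization is removed in one step, as a commuting factor of $\mathbb A$.

Several of the ideas are older. Switching of tails is the device of Lindstr\"om
\cite{Lind} and Gessel--Viennot \cite{GV}. Casteels \cite{Cast} and
Danilov--Karzanov \cite{DK} applied it to quantum matrices, in grid-like graphs
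with $q$-commuting variables at the vertices; there the power of $q$ is found by
a case analysis. Writing the skew form as a sum of contributions of vertices is
standard for networks and dimers \cite{GSV,GK,CS}. Our exchange rule is
equivalent to the $RTT$ relation of \cite[Sec.~7]{CS}, which we thus reprove.
The covariance used in Theorem~\ref{th:gen} is classical \cite{KSS}. No result
of these papers is assumed below.

The text is arranged in the following way.

In Sec.~\ref{s:triangle}, we define the transport matrices and state the two
facts we need about them (Lemmas~\ref{lem:ex} and~\ref{lem:D}).

In Sec.~\ref{s:RE}, we deduce the reflection equation (Theorem~\ref{th:A}),
followed by its unipotent and nontriangular versions.

Sections~\ref{s:Cas} and~\ref{s:paths} prove the two lemmas from the
definitions, and Sec.~\ref{s:concl} comments on other networks.

\section{Quantum transport in the triangle}\label{s:triangle}

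\subsection{Quantum torus}
Divide a triangle with a horizontal base into $n^2$ small triangles, called
\emph{cells}. Their vertices, called \emph{nodes}, have barycentric coordinates
$(x,y,z)\in\mathbb Z_{\ge0}^3$ with $x+y+z=n$. The top corner is $(0,0,n)$ and
the bottom left corner is $(n,0,0)$. Direct every edge to the northeast, to the
southeast or to the west. The result is the Fock--Goncharov quiver with its
corners included. Each cell is an oriented cycle
$\alpha\to\beta\to\gamma\to\alpha$, and we always let $\alpha\to\beta$ be its
southeast arrow (Fig.~\ref{fi:cells}).

For $\mathbb Q$-valued functions $\lambda,\mu$ on the nodes, define the skew
form
\begin{equation}\label{form}
\langle\lambda,\mu\rangle=\frac12\sum_{\text{cells}}
\bigl[\lambda_\alpha(\mu_\gamma-\mu_\beta)
+\lambda_\beta(\mu_\alpha-\mu_\gamma)
+\lambda_\gamma(\mu_\beta-\mu_\alpha)\bigr].
\end{equation}
Let $q$ be an indeterminate. The \emph{quantum torus} $\Upsilon$ is the algebra
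over $\mathbb Z[q^{\rho}:\rho\in\mathbb Q]$ with basis $\{Z_\lambda\}$ and
product
\[
Z_\lambda Z_\mu=q^{\langle\lambda,\mu\rangle}Z_{\lambda+\mu}.
\]
The cluster variable $Z_\alpha$ corresponds to the indicator function of the
node $\alpha$, and $Z_\lambda$ is the Weyl-ordered monomial
$\weyl{\prod_\alpha Z_\alpha^{\lambda_\alpha}}$. An arrow from $Z$ to $Z'$
gives $Z'Z=q^2ZZ'$ if it is interior, and $Z'Z=qZZ'$ if it lies on the
boundary.

\begin{figure}[ht]
\begin{tikzpicture}[scale=2,>=stealth]
\begin{scope}
\node (a) at (.5,.866) {$\alpha$};
\node (b) at (1,0) {$\beta$};
\node (g) at (0,0) {$\gamma$};
\draw[->,gray] (a)--(b); \draw[->,gray] (b)--(g); \draw[->,gray] (g)--(a);
\draw[very thick] (1,.577)--(.5,.289);
\draw[very thick,->] (.5,.289)--(0,.577) node[left] {$\varepsilon=0$};
\draw[very thick,->] (.5,.289)--(.5,-.289) node[right] {$\varepsilon=1$};
\end{scope}
\begin{scope}[xshift=2.4cm]
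\node (a2) at (0,.866) {$\alpha$};
\node (b2) at (.5,0) {$\beta$};
\node (g2) at (1,.866) {$\gamma$};
\draw[->,gray] (a2)--(b2); \draw[->,gray] (b2)--(g2); \draw[->,gray] (g2)--(a2);
\draw[very thick] (.5,.577)--(.5,1.155) node[right] {$\varepsilon=0$};
\draw[very thick] (.5,.577)--(1,.289) node[right] {$\varepsilon=1$};
\draw[very thick,->] (.5,.577)--(0,.289);
\end{scope}
\end{tikzpicture}
\caption{An upright and an inverted cell, with the two ways in which a path can
pass through each. The label $\varepsilon$ is used in Sec.~\ref{s:paths}.}
\label{fi:cells}
\end{figure}

\subsection{Transport matrices}
The edges on the right side of the triangle are the \emph{sources} $1,\dots,n$,
numbered downwards. The edges on the left side are the \emph{sinks}
$1,\dots,n$, also numbered downwards, and those on the base are the sinks
$n+1,\dots,2n$, numbered from left to right. A \emph{path} $P\colon i\leadsto k$
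goes from source $i$ to sink $k$ through adjacent cells. It crosses horizontal
edges downwards and all other edges from right to left. Thus all paths visit
cells in one fixed order: row by row from the top, and from right to left within
a row.

Let $\lambda_P$ be the indicator function of the nodes on the right of $P$,
which is the side containing the top corner. Put
\[
w(P)=Z_{\lambda_P},\qquad m_{ki}=\sum_{P\colon i\leadsto k}w(P),\qquad
\M=(m_{ki})=\begin{pmatrix}\M_1\\ \M_2\end{pmatrix},
\]
where $\M_1$ and $\M_2$ are $n\times n$ matrices.

\begin{definition}[{\cite[Sec.~2.3]{CS}}]\label{def:M}
The \emph{quantum transport matrices} are
\[
M_1=QS\M_1D_1^{-1},\qquad M_2=QS\M_2D_1^{-1}D_2^{-1}.
\]
Here $Q=\operatorname{diag}(q^{1/2-j})_{j=1}^n$ and
$S_{ij}=(-1)^{n-i}\delta_{i,n+1-j}$. The monomials $D_1=Z_{z/n}$ and
$D_2=Z_{x/n}$, whose exponents are linear functions of the node $(x,y,z)$,
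serve to cancel the corner variables.
\end{definition}

\begin{remark}\label{rem:sign}
The sign in \eqref{form} is the one that fits the matrix \eqref{R}. The rule for
arrows printed in \cite[Sec.~2.3]{CS} has $q^{-1}$ in place of $q$. Taken
literally, it gives $\M_1\M_2=q^{-1}\M_2\M_1$ for $n=1$, whereas the $R$-matrix
relations stated there require $\M_1\M_2=q\M_2\M_1$. To keep the printed rule,
replace $q$ by $q^{-1}$ in \eqref{R}. The proof is otherwise the same, since the
values of the entries of $Q$ play no role in it.
\end{remark}

We treat rows and matrices as arrays with entries in $\Upsilon$. In a tensor
product of arrays, entries are multiplied in the order written. For example, if
$\mm_k$ is the $k$th row of $\M$, then $(\mm_k\otimes\mm_l)_{ij}=m_{ki}m_{lj}$.
Let $\Pi$ be the permutation of two tensor factors and put $\Rc=\Pi R$. This
symmetric matrix acts on an array $f$ with two indices by
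\begin{equation}\label{Rc}
(\Rc f)_{ij}=q^{\delta_{ij}}f_{ji}+\theta_{ij}f_{ij},\qquad
\theta_{ij}=\begin{cases}q-q^{-1},&i<j,\\0,&i\ge j.\end{cases}
\end{equation}
The first lemma says that the same formula may be applied to the numbers of the
rows instead.

\begin{lemma}[Exchange rule]\label{lem:ex}
For all $1\le k,l\le 2n$,
\begin{equation}\label{ex}
\Rc(\mm_k\otimes\mm_l)
=q^{\delta_{kl}}\,\mm_l\otimes\mm_k+\theta_{kl}\,\mm_k\otimes\mm_l .
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:D}
The monomials $D_1$ and $D_2$ commute with all entries of $M_1$ and $M_2$.
\end{lemma}

\begin{example}
For $n=2$ we have
\[
\begin{pmatrix}\mm_2\\ \mm_3\end{pmatrix}=
\begin{pmatrix}
\weyl{Z_{002}Z_{101}}&\weyl{Z_{002}Z_{101}Z_{011}}\\
\weyl{Z_{002}Z_{101}Z_{200}}&\weyl{Z_{002}Z_{101}Z_{011}Z_{200}}
\end{pmatrix}.
\]
With $W=m_{31}m_{22}$ one finds $m_{21}m_{32}=qW$ and $m_{32}m_{21}=q^{-1}W$.
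The $(1,2)$ entry of the relation $\Rc(\mm_3\otimes\mm_2)=\mm_2\otimes\mm_3$
reads $q^{-1}W+(q-q^{-1})W=qW$.
\end{example}

\section{Reflection equation}\label{s:RE}

\subsection{The triangular solution}

\begin{theorem}[Chekhov--Shapiro]\label{th:A}
For every $n$, the matrix $\mathbb A=M_1^{\T}M_2$ is a solution of \eqref{RE}.
\end{theorem}

\begin{proof}
We first rewrite \eqref{RE} for an arbitrary matrix $A=(a_{ij})$. The matrix
\[
R^{t_1}=\sum_{j,r}\bigl(q^{\delta_{jr}}e_{rr}\otimes e_{jj}
+\theta_{jr}\,e_{jr}\otimes e_{jr}\bigr)
\]
commutes with $\Pi$. So, with $X=\sheet1AR^{t_1}\sheet2A$, the equation is
$RX=\Pi X\Pi R$, that is, $\Rc X=X\Rc$. The entry of $X$ in row $(i,j)$ and
column $(r,s)$ is
\begin{equation}\label{X}
X_{ijrs}=q^{\delta_{jr}}a_{ir}a_{js}+\theta_{jr}\,a_{ij}a_{rs}.
\end{equation}
Regard $X$ as an array with four indices, and let subscripts show the two
indices on which $\Rc$ acts. Since $\Rc$ is symmetric, \eqref{RE} becomes
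\begin{equation}\label{RE4}
\Rc_{12}X=\Rc_{34}X,\qquad\text{where } X=\Rc_{23}(A\otimes A).
\end{equation}

Now take $A=(QS\M_1)^{\T}(QS\M_2)$. The matrix $(QS)^{\T}QS$ is diagonal, and
its diagonal entries $c_1,\dots,c_n$ are powers of $q$. Therefore
\[
A=\sum_{k=1}^n c_k\,\uu_k\otimes\vv_k,\qquad
\uu_k=\mm_k,\quad \vv_k=\mm_{n+k}.
\]
As $n+k>l$, the exchange rule gives $\Rc(\vv_k\otimes\uu_l)=\uu_l\otimes\vv_k$.
Hence
\[
X=\sum_{k,l}c_kc_l\;\uu_k\otimes\uu_l\otimes\vv_k\otimes\vv_l .
\]
Apply the rule to the first pair of factors and to the last pair. The terms
containing $\theta_{kl}=\theta_{n+k,n+l}$ agree, and we are left with
\[
\Rc_{12}X-\Rc_{34}X=\sum_{k,l}c_kc_l\,q^{\delta_{kl}}
\bigl(\uu_l\otimes\uu_k\otimes\vv_k\otimes\vv_l
-\uu_k\otimes\uu_l\otimes\vv_l\otimes\vv_k\bigr).
\]
This is zero, because renaming $k\leftrightarrow l$ turns the first term into
the second. So $A$ solves \eqref{RE}.

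By Lemma~\ref{lem:D}, $A=\mathbb AD$, where $D=D_1D_2D_1$ is invertible and
commutes with the entries of $\mathbb A$. Cancelling $D^2$ gives \eqref{RE} for
$\mathbb A$.
\end{proof}

\subsection{Unipotent and nontriangular solutions}
For completeness, we derive the two variants of the theorem given in \cite{CS}.

\begin{corollary}
The matrix $\mathbb A=(a_{ij})$ is upper triangular, and its entries have
nonnegative coefficients. Each $a_{jj}$ is the square of a monomial $d_j$ that
commutes with all entries. The matrix $(a_{ij}d_i^{-1}d_j^{-1})$ is a unipotent
solution of \eqref{RE}.
\end{corollary}

\begin{proof}
Positivity is clear from the formula for $A$. For $k\le n$, a path
$i\leadsto k$ requires $i\le k$, and a path $j\leadsto n+k$ requires $k\le j$.
In the case of equality there is exactly one path. Thus $\mathbb A$ is upper
triangular and $a_{jj}$ is a monomial $q^\rho Z_\kappa$. By \eqref{X} and
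triangularity, the $(i,j,j,s)$ entry of \eqref{RE4} is
\[
q^{2\delta_{ij}}a_{jj}a_{is}-q^{2\delta_{js}}a_{is}a_{jj}
=q(\theta_{js}-\theta_{ij})\,a_{ij}a_{js}.
\]
Let $i\le s$. The right side is $(q^2-1)a_{jj}a_{is}$ if $j=i<s$, it is
$(1-q^2)a_{is}a_{jj}$ if $i<s=j$, and it vanishes otherwise. In each case
$a_{jj}$ commutes with $a_{is}$. This means that $\langle\kappa,\nu\rangle=0$
for every $Z_\nu$ occurring in $\mathbb A$, so we may take
$d_j=q^{\rho/2}Z_{\kappa/2}$. The $d_j$ also commute with each other, and the
rescaling divides the $(i,j,r,s)$ entry of \eqref{RE4} by $d_id_jd_rd_s$.
\end{proof}

\begin{theorem}[{\cite[Theorem~4.2]{CS}}]\label{th:gen}
Let $M$ be an $n\times n$ matrix with
$R^{\T}\sheet1M\sheet2M=\sheet2M\sheet1MR$ whose entries commute with those of
$\mathbb A$. Then $\mathbb A_{\rm gen}=M^{\T}S^{\T}\mathbb ASM$ is a solution
of \eqref{RE}.
\end{theorem}

\begin{proof}
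Put $B=SM$. Since $(S\otimes S)R^{\T}=R(S\otimes S)$, the matrix $B\otimes B$
commutes with $\Rc$. So $B^{\otimes4}$ commutes with $\Rc_{12}$, $\Rc_{23}$ and
$\Rc_{34}$. If arrays are written as row vectors, \eqref{RE4} reads
$(\mathbb A\otimes\mathbb A)\Rc_{23}(\Rc_{12}-\Rc_{34})=0$. Multiply on the
right by $B^{\otimes4}$ and use
$(\mathbb A\otimes\mathbb A)B^{\otimes4}
=\mathbb A_{\rm gen}\otimes\mathbb A_{\rm gen}$.
\end{proof}

\section{Normalizing Casimirs}\label{s:Cas}

\begin{proof}[Proof of Lemma~\ref{lem:D}]
The exponents of the monomials in $M_1$ are $\lambda_P-z/n$, with $P$ ending on
the left side. Those in $M_2$ are $\lambda_P-(x+z)/n$, with $P$ ending on the
base. All of them vanish at the three corners. It is therefore enough to show
that $\langle\lambda,\ell\rangle=0$ whenever $\lambda$ vanishes at the corners
and $\ell$ is linear.

By \eqref{form}, the value of $\lambda$ at a node enters
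$2\langle\lambda,\ell\rangle$ multiplied by the sum of the increments of $\ell$
along the arrows opposite to that node in the adjacent cells. A node other than
a corner has three or six adjacent cells, and each of the three directions
occurs equally often among the opposite arrows. The three direction vectors add
up to zero, so the sum vanishes.
\end{proof}

\section{Pairs of paths in the directed network}\label{s:paths}

\subsection{The product of two weights}
If a path $P$ avoids a cell, then $\lambda_P$ is constant on that cell, and the
cell contributes nothing to $\langle\lambda_P,\cdot\rangle$. If $P$ visits a
cell $\Delta$, then it crosses the arrow $\alpha\to\beta$ with $\alpha$ on its
right (Fig.~\ref{fi:cells}). So the values of $\lambda_P$ at
$(\alpha,\beta,\gamma)$ are $(1,0,\varepsilon)$, where
$\varepsilon=\varepsilon_P(\Delta)$ is $0$ if $P$ crosses the edge
$\gamma\alpha$ and $1$ if it crosses $\beta\gamma$. On the triples
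$(1,0,\varepsilon)$ and $(1,0,\varepsilon')$, the square bracket in
\eqref{form} equals $\varepsilon'-\varepsilon$. Hence
\begin{equation}\label{two}
w(P)\,w(P')=Z_{\lambda_P+\lambda_{P'}}
\prod_{\Delta\in P\cap P'}
q^{(\varepsilon_{P'}(\Delta)-\varepsilon_P(\Delta))/2}.
\end{equation}
The function $\lambda_P+\lambda_{P'}$ equals $2$ at the top corner, and its jump
along an edge is determined by how many of the two paths cross that edge. So it
does not change when the paths trade pieces.

\subsection{Switching the ends}

\begin{proof}[Proof of Lemma~\ref{lem:ex}]
Put $F^{kl}_{ij}=m_{ki}m_{lj}$. This is the sum of $w(P)w(P')$ over all
$P\colon i\leadsto k$ and $P'\colon j\leadsto l$. We must prove that
\begin{equation}\label{comp}
q^{\delta_{ij}}F^{kl}_{ji}+\theta_{ij}F^{kl}_{ij}
=q^{\delta_{kl}}F^{lk}_{ij}+\theta_{kl}F^{kl}_{ij}.
\end{equation}
Write $F=G+H$, where $G$ collects the pairs of paths with no common cell and $H$
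collects the pairs that meet. We check \eqref{comp} for $G$ and for $H$.

\emph{Disjoint pairs.} By planarity, $G^{kl}_{ij}=0$ unless $(i-j)(k-l)>0$. By
\eqref{two}, the weights of disjoint paths commute, so
$G^{kl}_{ji}=G^{lk}_{ij}$. Thus \eqref{comp} holds for $G$ term by term.

\emph{Pairs that meet.} Suppose $k<l$, and let $\Delta$ be the last common cell
of $P$ and $P'$. The paths leave $\Delta$ through different edges. The one with
$\varepsilon=1$ leaves through $\beta\gamma$, which lies on the left of the
other path. It stays on that side, and so it reaches the sink with the larger
number. Therefore $(\varepsilon_P(\Delta),\varepsilon_{P'}(\Delta))=(0,1)$.

Switch the parts of $P$ and $P'$ that follow $\Delta$. This preserves the set of
common cells, so it is an involution. It matches the pairs counted by
$H^{kl}_{ij}$ with those counted by $H^{lk}_{ij}$. In \eqref{two} it changes
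only the factor at $\Delta$, from $q^{1/2}$ to $q^{-1/2}$.

If $i<j$, the same argument applies to the first common cell. The path with
$\varepsilon=1$ enters through $\beta\gamma$, so it comes from the source with
the larger number, and we switch the parts that precede the cell. Altogether,
\[
H^{kl}_{ij}=q\,H^{lk}_{ij}\quad(k<l),\qquad
H^{kl}_{ij}=q\,H^{kl}_{ji}\quad(i<j).
\]
By \eqref{Rc}, an array with $f_{ij}=qf_{ji}$ for all $i<j$ satisfies
$\Rc f=qf$. So for $H$ both sides of \eqref{comp} equal $qH^{kl}_{ij}$.
\end{proof}

\section{Concluding remarks}\label{s:concl}

Section~\ref{s:paths} does not use the shape of the triangle. Consider any
acyclic directed network in a disk, with univalent boundary vertices and with
the sources separated from the sinks, in which every inner vertex is a trivalent
merge or split. Let its faces play the role of nodes and its inner vertices the
role of cells. At each vertex, let $\alpha$ and $\beta$ be the faces on the
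right and on the left of the edge used by all paths through that vertex, and let
$\gamma$ be the third face. Then \eqref{two} and Lemma~\ref{lem:ex} hold with
the same proofs. If the network has $2p$ sinks, the computation in
Theorem~\ref{th:A} shows that $\sum_{k=1}^pc_k\,\mm_k\otimes\mm_{p+k}$ solves
\eqref{RE} for all scalars $c_k$.

Acyclicity is what makes the first and the last common cells well defined. We
have not treated networks with oriented cycles, nor the realization of the
braid-group action by mutations; both are studied in \cite{CS} and neither is
needed for Theorem~\ref{th:A}.

\end{document}
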